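# A martingale proof of the ergodic theorems along return times to shrinking targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donoso, Mondal and Saavedra-Araya proved single and double ergodic theorems along the sets $\{n: 0<r^ny \bmod 1<n^{-a}\}$, for almost every $y$. We give a short proof by a second-moment calculation. It needs no approximation of the targets, no independence and no large deviation estimates. The same calculation gives their two other theorems in wider ranges and answers their question on semi-random averages.

## 1. Introduction

Fix $0<a<1$, and put $\sigma_n=n^{-a}$ and $W_N=\sum_{n\le N}\sigma_n\sim N^{1-a}/(1-a)$. Given $\{0,1\}$-valued random variables $X_n$, let $S_N=X_1+\dots+X_N$, and let $n_1<n_2<\cdots$ be the indices with $X_n=1$. The main example is
$$X_n=\mathbf 1[\,0<y_n<\sigma_n\,],\qquad y_n=r^ny \bmod 1, \tag{1}$$
where $r\ge2$ is an integer and $y$ is uniform in $[0,1)$.

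Throughout, $T,T_1,T_2$ preserve a probability measure $\mu$, and $T_1,T_2$ commute. We write $Tf=f\circ T$, and $\mathcal I(T)$ is the invariant $\sigma$-field.

### Known results

For independent $X_n$ with means $\sigma_n$, Bourgain [2] proved the pointwise ergodic theorem along $(n_k)$. Frantzikinakis, Lesigne and Wierdl [9] treated averages of $T_1^{n_k}f_1\cdot T_2^{n_k}f_2$ for $a<1/2$. They also treated the *semi-random* averages of $T_1^kf_1\cdot T_2^{n_k}f_2$ for $a<1/14$, and later for $a<1/2$ when $T_1=T_2$ [10].

For (1), Donoso, Maass and Saavedra-Araya [6] proved the pointwise theorem for $a<1/2$. Donoso, Mondal and Saavedra-Araya [7, Theorems A and B] extended it to all $a<1$ and proved the double theorem for $a<1/2$. Theirs is the only proof of these results that we know. It replaces the targets by $r$-adic intervals and shows that this changes only finitely many returns. It then proves by induction that well-separated returns are independent, and splits time into about $\log N$ progressions, which are split again for double averages. Finally it applies exponential tail estimates and union bounds.

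### What is new

For the main theorem we use just one property of (1).

**(E)** There are $\sigma$-fields $\mathcal F_1\supset\mathcal F_2\supset\cdots$ and constants $C$ and $\theta\in(0,1)$ such that $X_n$ is $\mathcal F_n$-measurable and
$$|\mathbb E(X_n\mid\mathcal F_{n+k})-\sigma_n|\le C\theta^k\qquad(n\ge1,\ k\ge0).$$

To check (E) for (1), let $\mathcal F_n$ be generated by $y_n$. Given $y_{n+k}=z$, the point $y_n$ is uniform on the $r^k$ equally spaced points $(z+j)/r^k$. So every interval $I\subset[0,1)$ satisfies
$$\big|\mathbb P(y_n\in I\mid \mathcal F_{n+k})-|I|\big|\le r^{-k}. \tag{2}$$
Independent variables with means $\sigma_n$ also satisfy (E).

**Theorem 1.** *Assume (E). Almost surely $S_N\sim W_N$, and the following hold in all measure-preserving systems simultaneously.*

**(A)** *For every $f\in L^2(\mu)$, the averages $\frac1K\sum_{k\le K}T^{n_k}f$ converge a.e. to $\mathbb E_\mu(f\mid\mathcal I(T))$.*

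**(B)** *If $a<1/2$ and $f_1,f_2\in L^\infty(\mu)$, the averages $\frac1K\sum_{k\le K}T_1^{n_k}f_1\cdot T_2^{n_k}f_2$ converge in $L^2(\mu)$ to the limit of $\frac1N\sum_{n\le N}T_1^nf_1\cdot T_2^nf_2$. If $T_1,T_2$ are powers of one transformation, they also converge a.e.*

This contains Theorems A and B of [7], and its complete proof is in Sections 2 and 3. A telescoping sum writes $X_n-\sigma_n$ exactly as a geometric series of reverse martingale differences. For such differences $d_n$, the supremum norm of $\sum d_ne^{2\pi int}$ obeys Pythagoras' inequality up to a logarithm, which gives (A). The products $d_nd_{n+h}$ are again reverse martingale differences, which gives (B).

Sections 4 and 5, which are not needed for Theorem 1, strengthen the other two theorems of [7].

**Theorem 2.** *Assume (E), $b>0$ and $b+3a<1$. Almost surely, in every system and for all $f,g\in L^\infty(\mu)$, the averages $\frac1K\sum_{k\le K}T^{n_k}f\cdot T^{\lfloor n_k^{1+b}\rfloor}g$ converge in $L^2(\mu)$.*

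Theorem D of [7] assumes independence and the stronger condition $b+2a<1/2$.

**Theorem 3.** *Let $a<1/2$, and assume one of the following.*

*(i) $X_n$ is $\mathcal F_n$-measurable for some decreasing $\sigma$-fields $\mathcal F_n$, and $|\mathbb E(X_n\mid\mathcal F_{n+1})-\sigma_n|\le C/n$.*

*(ii) $X_n$ is given by (1).*

*Then almost surely, in every system and for all $f_1,f_2\in L^\infty(\mu)$,*
$$\frac1K\sum_{k\le K}T_1^kf_1\cdot T_2^{n_k}f_2\longrightarrow \mathbb E_\mu(f_1\mid\mathcal I(T_1))\,\mathbb E_\mu(f_2\mid\mathcal I(T_2))\quad\text{a.e.}$$

Case (i) extends Theorem C of [7], and the independent case in [9], from $a<1/14$ to $a<1/2$. Indeed, Theorem C concerns $X_n=\mathbf 1_{I_n}\circ R^{\varphi(n)}$, where $R$ is a measure-preserving interval map and $\varphi$ is increasing. Its mixing hypothesis gives
$$\big|\mathbb E\big[(X_n-\sigma_n)\,g\circ R^{\varphi(n+1)}\big]\big|\le (C/n)\|g\|_1\qquad(g\in L^1).$$
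By duality this is (i), with $\mathcal F_n$ generated by $R^{\varphi(n)}$. Case (ii) answers affirmatively the question posed after Theorem C in [7] (the case "$c=1$ and $a\in(0,1/2)$").

### Quoted results and conventions

We use Birkhoff's theorem and the spectral bound
$$\Big\|\sum c_{ij}T_1^iT_2^jf\Big\|_2\le\Big\|\sum c_{ij}e(it_1+jt_2)\Big\|_\infty\|f\|_2,\qquad e(t)=\exp(2\pi\sqrt{-1}\,t). \tag{3}$$
Like [7], we compare random averages with deterministic ones and quote the convergence of the latter. For bounded functions:

- $\frac1N\sum_{n\le N} T_1^nf_1\cdot T_2^nf_2$ converges in $L^2$ [5], and converges a.e. if $T_1,T_2$ are powers of one transformation [3].
- $\frac1N\sum_{n\le N} T^nf\cdot T^{\lfloor n^{1+b}\rfloor}g$ converges in $L^2$ for $0<b<1$ [1]. This is used only for Theorem 2.

By linearity we take the functions to be real. By passing to the natural extension we take the transformations to be invertible. This is harmless on any probability space: the conclusions depend only on the joint law of the translates of the functions, and a stationary law indexed by $\mathbb N^2$ extends to $\mathbb Z^2$.

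Always $N\ge2$. Constants implied by $\ll$ depend only on fixed parameters such as $a,C,\theta$.

## 2. Two lemmas

Let $\mathcal G_1\supset\mathcal G_2\supset\cdots$ be $\sigma$-fields. Bounded random variables or vectors $d_n$ are *reverse martingale differences* if $d_n$ is $\mathcal G_n$-measurable and $\mathbb E(d_n\mid\mathcal G_{n+1})=0$. Call a real sequence of this kind *sparse* if
$$\mathbb E\,d_n^2\ll\sigma_n,\qquad \mathbb E\,d_n^2d_{n+h}^2\ll(\sigma_n+\theta^h)\sigma_{n+h}\qquad(n,h\ge1). \tag{4}$$

The first lemma is a form of Gordin's decomposition [11], which was applied to central limit theorems for shrinking targets in [12]. The point here is that every piece remains sparse.

**Lemma 4.** *Under (E),*
$$X_n-\sigma_n=\sum_{k\ge0}\theta^{k/2}d_n^{(k)},$$
*where $(d_n^{(k)})_n$ is sparse for $\mathcal G_n=\mathcal F_{n+k}$, with constants independent of $k$.*

*Proof.* Put $p_{n,k}=\mathbb E(X_n\mid\mathcal F_{n+k})\ge0$ and $d_n^{(k)}=\theta^{-k/2}(p_{n,k}-p_{n,k+1})$. The series telescopes, because $p_{n,0}=X_n$ and $p_{n,k}\to\sigma_n$ uniformly.

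For fixed $k$, the $d_n=d_n^{(k)}$ are reverse martingale differences by the tower property. Since $|p_{n,k}-p_{n,k+1}|\ll\theta^k$, we have
$$d_n^2\ll|p_{n,k}-p_{n,k+1}|\le p_{n,k}+p_{n,k+1}.$$
Hence $\mathbb E\,d_n^2\ll\sigma_n$, and $\mathbb E(d_n^2\mid\mathcal G_{n+h})\ll p_{n,k+h}\ll\sigma_n+\theta^h$ for $h\ge1$. As $d_{n+h}$ is $\mathcal G_{n+h}$-measurable, (4) follows. ∎

The second lemma is an inequality of Salem–Zygmund type; see [4] for related martingale estimates. Its proof is the smoothness argument behind Nemirovski's inequality [8, 13].

**Lemma 5.** *Let $P_1,\dots,P_N$ be random trigonometric polynomials in at most two variables, of degree at most $N^2$ in each. Suppose their coefficient vectors are reverse martingale differences. Then*
$$\mathbb E\Big\|\sum_nP_n\Big\|_\infty^2\ll\log N\sum_n\mathbb E\|P_n\|_\infty^2 .$$

*Proof.* Let $q=\lceil\log N\rceil$, $p=2q$ and $P=\sum P_n$. The polynomial $P^q$ has at most $(3qN^2)^2$ coefficients. By Cauchy–Schwarz and Parseval,
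$$\|P\|_\infty^q\le3qN^2\|P^q\|_2=3qN^2\|P\|_p^q.$$
Thus $\|P\|_\infty\ll\|P\|_p$.

For polynomials $F,G$, put $\psi(s)=\int|F+sG|^p$ and $\phi=\psi^{2/p}$. Hölder's inequality gives
$$\psi''\le p(p-1)\int|F+sG|^{p-2}|G|^2\le p(p-1)\psi^{1-2/p}\|G\|_p^2 .$$
Since $2/p\le1$, it follows that $\phi''\le\frac2p\psi^{2/p-1}\psi''\le2(p-1)\|G\|_p^2$. (If $\psi(s_0)=0$ for some $s_0$, then $\phi(s)=(s-s_0)^2\|G\|_p^2$ and the final bound still holds.) Taylor's formula now gives
$$\|F+G\|_p^2\le\|F\|_p^2+\ell_F(G)+(p-1)\|G\|_p^2,$$
where $\ell_F(G)=\phi'(0)$ is real-linear in $G$.

Take $F=\sum_{m>n}P_m$ and $G=P_n$. Then $\mathbb E\,\ell_F(G)=0$, because $F$ is $\mathcal G_{n+1}$-measurable. Summing over $n$ gives $\mathbb E\|P\|_p^2\le(p-1)\sum_n\mathbb E\|P_n\|_\infty^2$. ∎

## 3. Proof of Theorem 1

### Two estimates

Define two seminorms on $\mathbb R^N$ by
$$[w]_A=\Big\|\sum_{n\le N}w_ne(nt)\Big\|_\infty,\qquad [w]_B=\sup\Big\|\sum_{n\le N}w_nT_1^nf_1\cdot T_2^nf_2\Big\|_2 .$$
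The supremum is over all systems and all $|f_1|,|f_2|\le1$. For $Z=(X_n-\sigma_n)_{n\le N}$ we claim that
$$\mathbb E[Z]_A\ll(\log N)^{1/2}\,W_N^{1/2},\qquad \mathbb E[Z]_B\ll(N\log N)^{1/4}\,W_N^{1/2}. \tag{5}$$

By Lemma 4 and the triangle inequality, it suffices to prove (5) with a sparse sequence $d$ in place of $Z$. The first bound is then Lemma 5 with $P_n=d_ne(nt)$.

For the second, we expand the square as in [9]. With $g_n=T_1^nf_1\cdot T_2^nf_2$,
$$\langle g_n,g_{n+h}\rangle=\big\langle f_1\cdot T_1^hf_1,\ (T_1^{-1}T_2)^n(f_2\cdot T_2^hf_2)\big\rangle .$$
So (3) gives
$$[d]_B^2\le\sum_{n\le N}d_n^2+2\sum_{1\le h<N}\Big\|\sum_{n\le N-h}d_nd_{n+h}e(nt)\Big\|_\infty .$$
For fixed $h$, the products $d_nd_{n+h}$ are reverse martingale differences, since $d_{n+h}$ is $\mathcal G_{n+1}$-measurable. By Cauchy–Schwarz, Lemma 5 and (4),
$$\mathbb E[d]_B^2\ll W_N+\Big(N\log N\sum_{n+h\le N}(\sigma_n+\theta^h)\sigma_{n+h}\Big)^{1/2}\ll(N\log N)^{1/2}\,W_N .$$
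This proves (5).

### Passing to the limit

This step is a standard subsequence argument. Call random variables $\Delta_N\ge0$ *negligible* if $\mathbb E\Delta_N\ll N^{-\delta}W_N$ for some $\delta>0$. By (5), $[Z]_A$ is negligible for all $a<1$, and $[Z]_B$ is negligible for $a<1/2$.

Let $N_j=\lceil \exp\sqrt j\,\rceil$, so that $W_{N_{j+1}}/W_{N_j}\to1$. If $\Delta_N$ is negligible, then $\sum_j\Delta_{N_j}/W_{N_j}$ has finite expectation and so is almost surely finite. This event does not involve the system. On it, for any functions $G_N$,
$$\|G_N\|_{L^2(\mu)}=O(\Delta_N)\quad\Longrightarrow\quad G_{N_j}/W_{N_j}\to0\quad\mu\text{-a.e.}, \tag{6}$$
because $\sum_j|G_{N_j}|/W_{N_j}$ is integrable.

Since $\sigma_n$ decreases and $W_N\to\infty$, summation by parts shows that in any normed space
$$\frac1N\sum_{n\le N}g_n\to g\quad\Longrightarrow\quad\frac1{W_N}\sum_{n\le N}\sigma_ng_n\to g. \tag{7}$$

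**Proof of (A).** We may take $f\ge0$. By (3), $\|\sum_{n\le N}Z_nT^nf\|_2\le[Z]_A\|f\|_2$. So (6), (7) and Birkhoff's theorem give
$$\frac1{W_N}\sum_{n\le N}X_nT^nf\to\mathbb E_\mu(f\mid\mathcal I(T))\quad\text{a.e.}$$
along $N=N_j$. The sums increase with $N$ and $W_{N_{j+1}}/W_{N_j}\to1$, so the limit holds along all $N$. Taking $f=1$ gives $S_N\sim W_N$. Now put $N=n_K$, so that $W_N\sim K$. ∎

**Proof of (B).** Let $g_n=T_1^nf_1\cdot T_2^nf_2$. By (6) with $\Delta_N=[Z]_B$,
$$\frac1{W_N}\sum_{n\le N}(X_n-\sigma_n)g_n\to0\quad\text{a.e.} \tag{8}$$
along $N=N_j$. The $g_n$ are uniformly bounded, and $S_N\sim W_N$ gives
$$\sum_{N_j<n\le N_{j+1}}(X_n+\sigma_n)=o(W_{N_j}).$$
So (8) holds along all $N$. By bounded convergence it also holds in $L^2(\mu)$. Combine this with (7) and the deterministic theorems [5, 3], and put $N=n_K$. ∎

This completes the proof of Theorem 1.

## 4. Other exponents, and the proof of Theorem 2

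For $s\in\mathbb Z^N$ define
$$[w]_s=\sup\Big\|\sum_{n\le N}w_nT_1^{s_n}f_1\cdot T_2^nf_2\Big\|_2,$$
with the same supremum as before. Adding one integer to all the $s_n$ does not change this seminorm, since the shift can be absorbed into $f_1$.

**Proposition 6.** *Let $a<1/2$ and $1-a\le\beta<2-3a$, and put $\varepsilon=(2-3a-\beta)/4$. Let $d$ be sparse for $(\mathcal G_n)$. Let $s_1\le\dots\le s_N$ be random integers in $[-N^2,N^2]$ such that $s_n$ is $\mathcal G_{n+1}$-measurable and $\mathbb E(s_N-s_1)\ll N^\beta$. Then*
$$\mathbb E[d]_s\ll N^{-\varepsilon/2}W_N .$$

*Proof.* Put $H=N^{a+\varepsilon}$ and $J=N^{\beta+a-1+\varepsilon}\ge1$. Cut $\{1,\dots,N\}$ into blocks according to the value of $(\lfloor n/H\rfloor,\lfloor s_n/J\rfloor)$. By monotonicity, the number $M$ of blocks is at most $2+N/H+(s_N-s_1)/J$. As $\varepsilon<1-a$, this gives $\mathbb EM\ll N^{-\varepsilon}W_N$.

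Let $\chi_{n,h,m}$ be the indicator that $n$ and $n+h$ lie in one block and $s_{n+h}-s_n=m$. For $h\ge1$ this requires $h<H$ and $0\le m<J$. In that case the functions $g_n=T_1^{s_n}f_1\cdot T_2^nf_2$ satisfy
$$\langle g_n,g_{n+h}\rangle=\big\langle f_1\cdot T_1^mf_1,\ T_1^{-s_n}T_2^n(f_2\cdot T_2^hf_2)\big\rangle .$$
Apply Cauchy–Schwarz over the blocks, expand the square within each block, and use (3). This gives $[d]_s^2\le MQ$, where
$$Q=\sum_{n\le N}d_n^2+2\sum_{1\le h<H}\ \sum_{0\le m<J}\Big\|\sum_{n\le N-h}d_nd_{n+h}\chi_{n,h,m}\,e(nt_2-s_nt_1)\Big\|_\infty .$$

Each innermost term is $d_n$ times a $\mathcal G_{n+1}$-measurable polynomial, so Lemma 5 applies. Also $\sum_m\chi_{n,h,m}\le1$, and (4) gives
$$\sum_{h<H}\sum_{n\le N-h}\mathbb E\,d_n^2d_{n+h}^2\ll HN^{1-2a}+W_N\ll HN^{1-2a}.$$
By Cauchy–Schwarz in $(h,m)$,
$$\mathbb EQ\ll W_N+\big(HJ\log N\cdot HN^{1-2a}\big)^{1/2}=W_N+N^{1-a-\varepsilon/2}(\log N)^{1/2}\ll W_N .$$
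Finally, $\mathbb E[d]_s\le(\mathbb EM\cdot\mathbb EQ)^{1/2}\ll N^{-\varepsilon/2}W_N$. ∎

**Proof of Theorem 2.** Take $s_n=\lfloor n^{1+b}\rfloor$ and $\beta=1+b<2-3a$. By Lemma 4 and Proposition 6, $[Z]_s$ is negligible. Repeat the proof of (B) with $g_n=T^{s_n}g\cdot T^nf$, using [1] for the deterministic averages. ∎

## 5. Proof of Theorem 3

Let $|f_1|,|f_2|\le1$. If $f_2$ is $T_2$-invariant, the conclusion is Birkhoff's theorem. So we may assume $\mathbb E_\mu(f_2\mid\mathcal I(T_2))=0$. Write $u(k)=f_1(T_1^kx)$ and $v(n)=f_2(T_2^nx)$, and put
$$\Sigma_N=\sum_{k\le S_N}u(k)v(n_k)=\sum_{n\le N}X_nu(S_n)v(n).$$
Once we know that $S_N\sim W_N$, it suffices, as in the proof of (B), to show that $\Sigma_{N_j}=o(W_{N_j})$ for a.e. $x$. As in [9], we replace $X_n$ by its mean and then use that $S_n$ rarely changes.

**Lemma 7.** *If $S_N=o(N)$, then for a.e. $x$ and every $w:\mathbb Z\to[-1,1]$,*
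$$\sum_{n\le N}\sigma_nw(S_n)v(n)=o(W_N).$$

*Proof.* For fixed $h$, we have $S_{n+h}=S_n$ outside a set of $n$ of density zero. Shifting the index therefore gives
$$\sum_{n\le N}w(S_n)v(n)=\sum_{n\le N}w(S_n)v(n+h)+o(N).$$
Average over $1\le h\le H$, and let $F_H=\frac1H\sum_{h\le H}T_2^hf_2$. By Birkhoff's theorem, outside a null set independent of $w$,
$$\limsup_N\Big|\frac1N\sum_{n\le N}w(S_n)v(n)\Big|\le\inf_H\mathbb E_\mu\big(|F_H|\,\big|\,\mathcal I(T_2)\big)(x).$$
The right side vanishes a.e., because $\|F_H\|_1\to0$. Now apply (7). ∎

### Case (i)

Put $d_n=X_n-\mathbb E(X_n\mid\mathcal F_{n+1})=Z_n+O(1/n)$. This sequence is sparse for $(\mathcal F_n)$, since
$$\mathbb E(d_n^2\mid\mathcal F_{n+1})\le\mathbb E(X_n\mid\mathcal F_{n+1})\ll\sigma_n .$$
The exponent $s_n=S_n-S_N=-(X_{n+1}+\dots+X_N)$ is $\mathcal F_{n+1}$-measurable. Proposition 6 with $\beta=1-a$ shows that $[Z]_s\le[d]_s+O(\log N)$ is negligible.

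Since $|S_N-W_N|\le[Z]_s$, we get $S_N\sim W_N$ almost surely, as in the proof of (A). Moreover,
$$\Big\|\Sigma_N-\sum_{n\le N}\sigma_nu(S_n)v(n)\Big\|_{L^2(\mu)}\le[Z]_s .$$
So (6) and Lemma 7 finish this case. ∎

### Case (ii)

Here $S_N\sim W_N$ by Theorem 1. Returns now come in runs, and we sort them by the length of the run that follows. For $m\ge0$ let
$$X_{n,m}=\mathbf 1[\,r^{-m-1}\sigma_n\le y_n<r^{-m}\sigma_n\,],\qquad q_m=r^{-m}-r^{-m-1}.$$
Then $X_n=\sum_mX_{n,m}$ and $\mathbb EX_{n,m}=q_m\sigma_n$. Put $L=\lceil\log_rN\rceil$ and $w(k)=\sum_{m\ge0}q_mu(k-m)$.

Write $\approx$ when the $L^2(\mu)$-norm of the difference is bounded by a negligible variable that does not depend on the system or the functions. By (6) and Lemma 7, it suffices to prove
$$\begin{aligned}\Sigma_N&\approx\sum_{m<L}\sum_{n\le N}X_{n,m}\,u(S_{n+L}-m)v(n)\\&\approx\sum_{m<L}\sum_{n\le N}q_m\sigma_n\,u(S_{n+L}-m)v(n)\ \approx\ \sum_{n\le N}\sigma_nw(S_n)v(n).\end{aligned}$$

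*First step.* Call $n\le N$ *bad* if, for some $1\le i\le L$, either

- $\sigma_{n+i}\le y_{n+i}<\sigma_n$, or
- $X_nX_{n+i}=1$ and $r^i\sigma_n>1$.

For given $n$ and $i$, the first event has probability $\sigma_n-\sigma_{n+i}$. By (2), the second has probability at most $2\sigma_n^2$. The expected number of bad $n$ is thus at most $L^2+2L\sum_{n\le N}\sigma_n^2$, so their number is negligible.

Suppose that $n$ is not bad and $X_{n,m}=1$. Let $1\le i\le L$.

- If $i\le m$, then $y_{n+i}=r^iy_n\in(0,\sigma_n)$. As $n$ is not bad, $X_{n+i}=1$.
- If $i>m$ and $r^i\sigma_n\le1$, then $y_{n+i}=r^iy_n\ge\sigma_n$, so $X_{n+i}=0$.
- If $r^i\sigma_n>1$, then $X_{n+i}=0$, as $n$ is not bad.

The last case includes $i=L$. Hence $m<L$ and $S_n=S_{n+L}-m$. So only bad $n$ contribute to the first difference, each by at most $2$.

*Second step.* By (2) and $X_{n,m}\le X_n$, the proof of Lemma 4 applies to $(X_{n,m})_n$, with $\theta=1/r$ and constants independent of $m$. Stopping the telescoping sum at $k=L$ gives
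$$X_{n,m}-q_m\sigma_n=\sum_{k<L}r^{-k/2}d_n^{(m,k)}+O(1/N),$$
where $d^{(m,k)}$ is sparse for $\mathcal G_n=\mathcal F_{n+k}$. The exponent $s_n=S_{n+L}-S_{N+L}$ is $\mathcal F_{n+L+1}$-measurable, hence $\mathcal G_{n+1}$-measurable. So Proposition 6 applies with $\beta=1-a$. The second difference has norm at most
$$\sum_{m,k<L}r^{-k/2}[d^{(m,k)}]_s+O(L),$$
which is therefore negligible.

*Third step.* The last difference is bounded pointwise by
$$\sum_{n\le N}\sigma_n\big(r^{-L}+2(S_{n+L}-S_n)\big).$$
This has expectation at most $1+2L\sum_{n\le N}\sigma_n^2$, so it too is negligible. ∎
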